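\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}[proposition]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\vr}{\mathrm{VR}}
\newcommand{\SO}{\mathrm{SO}(3)}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hom}{\mathrm{H}}
\newcommand{\supp}{\operatorname{supp}}

\title{Vietoris-Rips Complexes of the 2-Sphere, Convex Polytopes, and Vector Colorings of Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Vietoris-Rips complexes of the circle are understood at every scale, while for the round $2$-sphere only the first two homotopy types have been identified. We give a combinatorial description of the whole Vietoris-Rips filtration of $\Sp^2$. Let $\G$ be the poset of signed, antipodally symmetric plane graphs. Each of these determines a graph in the projective plane, and we filter $\G$ by the vector chromatic number of that graph. We prove that, at every scale and compatibly with inclusions, $\vr_r(\Sp^2)$ is the homotopy fiber of the inclusion into $\G$ of the corresponding subposet.

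As an application, every positive finite endpoint in the barcode of $\Sp^2$ equals $\arccos(-1/(\chi-1))$, where $\chi$ is the vector chromatic number of a graph in the projective plane. So does every Borsuk-Ulam threshold $c_{2,n}$ with $n\geq3$. The proof compares both sides with a space of centrally symmetric convex polytopes whose facets carry signs.
\end{abstract}

\tableofcontents

\section{Introduction}

For a metric space $X$ and $r>0$, the Vietoris-Rips complex $\vr_r(X)$ has as simplices the finite subsets of $X$ of diameter less than $r$. For a closed Riemannian manifold and small $r$ it recovers the manifold \cite{Hau}. Lim, M\'emoli and Okutan \cite{LMO} proved that at all scales it is homotopy equivalent to the $\frac r2$-neighborhood of $X$ in $L^\infty(X)$. They singled out the description of the resulting barcodes for round spheres as a central problem.

For the circle the answer is due to Adamaszek and Adams \cite{AA}: the complexes are odd-dimensional spheres, and they change at the scales $\frac{2\pi k}{2k+1}$. For $\Sp^2$, the results of \cite{LMO} and of Katz \cite{K89,K91} give the homotopy type $\Sp^2$ up to $\arccos(-1/3)$, followed by $\Sp^2*(\SO/A_4)$ up to $\arccos(-1/\sqrt5)$; see also \cite{AAF}. At larger scales there are bounds for the connectivity \cite{ABV} and for the $\mathbb Z/2$-index \cite{ABF,LMW}. There is also a critical point theory for the diameter function \cite{K89,KMW,MW}, in which the self-dual polytopes of Lov\'asz \cite{L83} appear. To our knowledge, no description valid at all scales has been given for any round sphere of dimension at least two.

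\paragraph{Contributions.}
We give such a description for $\Sp^2$. It involves only finite graphs and one standard graph invariant.

\begin{definition}[Maps]
A \emph{map} is a finite connected simple graph embedded in $\Sp^2$ and invariant under the antipodal involution $\tau$, whose vertices are distinct nonzero integers with $\tau(v)=-v$. We identify maps that differ by an orientation-preserving homeomorphism commuting with $\tau$. Thus a map is just a graph with a cyclic order at each vertex. Let $\G$ be the set of maps, ordered by inclusion, and let $|\G|$ be its order complex.
\end{definition}

A map $G$ determines a graph $\Gamma(G)$. Its vertices are the components of the subgraph of $G$ induced on the positive vertices. Components $C,C'$, possibly equal, are adjacent when an edge of $G$ joins $C$ to $\tau C'$. This graph is connected and not bipartite, and it embeds in $\mathbb{RP}^2$ so that its odd cycles are exactly the non-contractible ones. We call such graphs \emph{odd projective graphs}.

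For a graph $\Gamma$, let $\rho(\Gamma)$ be the largest $\rho$ for which one can assign unit vectors, of any dimension, to the vertices so that adjacent vectors make an angle of at least $\rho$. If $\Gamma$ has a loop then $\rho(\Gamma)=0$. Otherwise
$$\rho(\Gamma)=\arccos\left(\frac{-1}{\chi_{\mathrm v}(\Gamma)-1}\right),$$
where $\chi_{\mathrm v}$ is the vector chromatic number \cite{KMS}, a variant of the Lov\'asz theta function. Put
$$\G_r:=\{G\in\G:\ \rho(\Gamma(G))<r\}.$$

\begin{theorem}[Graph model]\label{thm:main}
For every $0<r\leq\pi$, the complex $\vr_r(\Sp^2)$ is homotopy equivalent to the homotopy fiber of the inclusion $|\G_r|\hookrightarrow|\G|$. The equivalences are induced by a zigzag of maps that commute with the inclusions as $r$ increases. Moreover, $|\G|\simeq B\SO$.
\end{theorem}

In other words, $\vr_r(\Sp^2)$ is a principal $\SO$-bundle over $|\G_r|$, up to homotopy, and the bundle too is determined by the posets. The two sides of the theorem involve opposite kinds of conditions. A simplex of $\vr_r(\Sp^2)$ is a set in $\Sp^2$ with all distances less than $r$. An element of $\G_r$ is a graph whose edges cannot all be stretched to length $r$ in a sphere of any dimension.

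In each degree a finite part of the model suffices, which gives the following.

\begin{theorem}[Endpoints]\label{thm:ends}
For every $k\geq0$ there is an integer $M$ with the following property. Let $0<s<t\leq\pi$, and suppose that no odd projective graph $\Gamma$ with at most $M$ vertices satisfies $s\leq\rho(\Gamma)<t$. Then $\Hom_k(\vr_s(\Sp^2))\to\Hom_k(\vr_t(\Sp^2))$ is an isomorphism, with any coefficients. Over any field, the degree $k$ barcode of $\Sp^2$ is finite, and each of its positive finite endpoints is $\rho(\Gamma)$ for such a graph.
\end{theorem}

\begin{example}
The graph $K_4$ and the wheel with five spokes have $\chi_{\mathrm v}=4$ and $\chi_{\mathrm v}=1+\sqrt5$. They give Katz's scales $\arccos(-1/3)$ and $\arccos(-1/\sqrt5)$. The cycle of length $2k+1$ gives $\frac{2\pi k}{2k+1}$, so the critical scales of the circle come from the odd cycles in the same way.
\end{example}

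Theorem \ref{thm:main} is a model and not a closed formula. We do not compute the homology of the posets $\G_r$, nor do we claim that every value $\rho(\Gamma)$ is an endpoint. The proof uses planarity in an essential way.

Here is the idea. Give opposite signs to opposite facets of a centrally symmetric polytope in $\R^3$. Require an exterior dihedral angle greater than $\pi-r$ wherever facets of different signs meet. On the one hand, the positive facets touching the inscribed sphere have normals that form a simplex of $\vr_r(\Sp^2)$, and the remaining facets are a contractible choice. On the other hand, the edge lengths of a polytope certify that its normals solve a semidefinite program. By convexity, the polytopes whose adjacency graph lies in a given map $G$ form, modulo rotations, a space that is contractible or empty according to the value of $\rho(\Gamma(G))$. Both assertions require admitting degenerate polytopes, and we call the resulting objects \emph{nets}.

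The link between polytopes and stress matrices that we use is due to Lov\'asz \cite{L01}, building on Lov\'asz and Schrijver \cite{LS}. Semidefinite stresses as certificates go back to Connelly \cite{Con}, and our degenerate nets are rectangle tilings in the manner of \cite{BSST}. Modeling a classifying space by a poset of embedded graphs is familiar from \cite{Har}.

\paragraph{Organization.}
Section \ref{sec:back} collects background. Section \ref{sec:nets} introduces nets. Section \ref{sec:graphs} compares nets with maps, and Section \ref{sec:vr} compares nets with Vietoris-Rips complexes. We prove Theorem \ref{thm:main} in Section \ref{sec:proof} and Theorem \ref{thm:ends} in Section \ref{sec:app}. Two proofs are deferred to the appendix.

\section{Background}\label{sec:back}

\subsection{Optimal placements}

A \emph{placement} of a map assigns to each vertex $v$ a unit vector $x_v\in\ell^2$, with $x_{-v}=-x_v$. The \emph{length} $\theta_e=\theta_e(x)\in[0,\pi]$ of an edge $e=uv$ is the angle between $x_u$ and $x_v$. \emph{Weights} are $\tau$-invariant numbers $\omega_e\geq0$. We call $x$ \emph{optimal} for $\omega$ if it maximizes $\sum_e\omega_e\cos\theta_e$. Given $\omega$ and $x$, define a quadratic form on real functions of the vertices by
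$$Q(\phi):=\sum_{e=uv}\omega_e\big(\cos\theta_e\,(\phi_u^2+\phi_v^2)-2\phi_u\phi_v\big).$$
If $x'$ is another placement, the sum of $Q$ over the coordinate functions of $x'$ equals
\begin{equation}\label{eq:Q}
2\sum_e\omega_e\big(\cos\theta_e(x)-\cos\theta_e(x')\big).
\end{equation}
Hence \emph{$x$ is optimal if and only if $Q\geq0$ on odd functions}. For necessity, take $x'_v=\sqrt{1-\varepsilon^2\phi_v^2}\,x_v+\varepsilon\phi_v\xi$ with $\xi$ a new unit direction. If $x$ is optimal, then every odd $\phi$ with $Q(\phi)=0$ satisfies
\begin{equation}\label{eq:ker}
\sum_{v\sim u}\omega_{uv}\phi_v=\Big(\sum_{v\sim u}\omega_{uv}\cos\theta_{uv}\Big)\phi_u\quad\text{for all }u.
\end{equation}
By \eqref{eq:Q}, this applies to the coordinates of every optimal placement.

For a function on an arc, let $E(\phi):=\int(\phi'^2-\phi^2)$. We use two elementary facts.
\begin{itemize}
\item[(S1)] On an arc of length $\theta<\pi$, the unique minimizer of $E$ with end values $a,b$ is the sinusoid, that is, the solution of $\phi''+\phi=0$. Its energy is $(\cos\theta\,(a^2+b^2)-2ab)/\sin\theta$.
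\item[(S2)] On an arc of length $\pi$, we have $E(\phi)\geq0$ if the end values are opposite.
\end{itemize}
So if all lengths lie in $(0,\pi)$, then $Q(\phi)=\sum_e\omega_e\sin\theta_e\,E(\phi|_e)$, where $\phi$ is extended over each edge by a sinusoid.

\begin{lemma}\label{lem:supp}
Let $x$ be optimal for $\omega\neq0$, and suppose that $\theta_e>0$ whenever $\omega_e>0$. Then the support $H$ of $\omega$ is a map. The edges of $H$ with $\theta_e<\pi$ form a map $H'$ with the same vertices, and $x$ is optimal for $\omega|_{H'}$. In every placement optimal for $\omega|_{H'}$, the other edges of $H$ have length $\pi$.
\end{lemma}
\begin{proof}
If a component $C$ of $H$ differed from $\tau C$, collapsing $C$ to a point and $\tau C$ to its antipode would improve $x$. So all components are invariant. A connected invariant subgraph separates each point outside it from its antipode, so there is only one component.

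We have $Q_H=Q_{H'}-\sum\omega_{uv}(\phi_u+\phi_v)^2$, where the sum is over the edges of length $\pi$. Thus $Q_{H'}\geq0$ on odd functions, and its odd null vectors satisfy $\phi_u=-\phi_v$ on these edges. If a vertex $v$ met only edges of length $\pi$, we would have $Q_H(1_v-1_{-v})<0$, since no edge of a map joins $v$ to $-v$. The first paragraph now applies to $H'$.
\end{proof}

\subsection{Polytopes and their stress matrices}

To avoid confusion with the edges of maps, we call the one-dimensional faces of a polytope $\Pi\subset\R^3$ its \emph{ridges}. The outer unit normals of $\Pi$ along a ridge form the \emph{normal arc} of the ridge. If $\Pi$ is a polygon, we regard it as having two facets, and its normal arcs are half circles. If $\Pi$ is a segment, it has one ridge, whose normal arc is a full circle.

Let $\Theta(\Pi)$ be the area measure on the union of the rectangles
$$(\text{ridge})\times(\text{its normal arc})\subset\R^3\times\Sp^2.$$
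Up to a constant this is the first support measure of $\Pi$. It is therefore weakly continuous under Hausdorff convergence \cite[Section 4.2]{Sch}.

We use the following results of Lov\'asz \cite{L01}. The bound on the corank in (L2) is proved in \cite{vdH}.
\begin{itemize}
\item[(L1)] Let $\Pi$ be three-dimensional. Consider the graph on $\Sp^2$ formed by its normal arcs, with weights such that $\omega_e\sin\theta_e$ is the length of the corresponding ridge. Then $Q$ has exactly one negative eigenvalue, and its kernel consists of the linear functions of the facet normals.
\item[(L2)] Let $T$ be a $3$-connected planar graph. Suppose a symmetric matrix has negative entries on the edges of $T$, zero entries elsewhere off the diagonal, and exactly one negative eigenvalue. Then its corank is at most $3$. If the corank is $3$, the vectors in $\R^3$ defined by a basis of the kernel are, after positive rescaling, the vertices of a convex polytope with graph $T$ that contains $0$ in its interior.
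\end{itemize}
If $\Pi=-\Pi$ in (L1), the eigenvector of the negative eigenvalue is even by the Perron-Frobenius theorem. So $Q\geq0$ on odd functions.

\subsection{Vietoris mapping theorems}

By Smale's theorem \cite{Sm}, a continuous semialgebraic surjection between compact semialgebraic sets is a homotopy equivalence if its fibers are contractible. We need a version for increasing unions. All the quotients that we form are by closed semialgebraic equivalence relations on compact sets, so they are semialgebraic \cite{Bru}.

A \emph{tower} is an increasing sequence of spaces $A_N$, possibly starting at some index $N_0$. Our towers will depend on parameters. In the next definition, $M$ is allowed to depend only on $N$ and $k$.

\begin{definition}
A tower is \emph{uniformly contractible} if for all $N$ and $k\geq-1$ there is $M$ such that every map $\Sp^k\to A_N$ extends over the disk in $A_M$. A levelwise map of towers $f:A\to B$ is a \emph{uniform equivalence} if for all $N,k$ there is $M$ with the following property. Let $(K,L)$ be a finite simplicial pair of dimension at most $k$, and let $g:K\to B_N$ and $h:L\to A_N$ satisfy $fh=g|_L$. Then $h$ extends to $K\to A_M$ with $fh\simeq g$ rel $L$ in $B_M$.
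\end{definition}

Clearly, if $f$ is a uniform equivalence and $B$ is uniformly contractible, then so is $A$.

\begin{lemma}\label{lem:tower}
Let $f:A\to B$ be a continuous semialgebraic map of towers of compact semialgebraic sets. Suppose that the towers $(f^{-1}(b)\cap A_N)_{N\geq N_0}$, for $b\in B_{N_0}$, are uniformly contractible. Then $f$ is a uniform equivalence.
\end{lemma}
\begin{proof}
We follow \cite{Sm}. Each fiber of $A_N\to B_N$ is a deformation retract of arbitrarily small neighborhoods. By compactness, for all $N,j$ there is $M(N,j)$ such that for every $\varepsilon>0$ there is $\varepsilon'>0$ with the following property. If a $j$-sphere in $A_N$ lies over the $\varepsilon'$-ball about a point of $B_N$, then it bounds a disk in $A_{M(N,j)}$ lying over the $\varepsilon$-ball about that point.

Put $N_{-1}=N$ and $N_j=M(N_{j-1},j-1)$, and choose the radii by descending induction on $j\leq k$. After a fine subdivision of $K$ we can extend $h$ over the $j$-skeleton with values in $A_{N_j}$, so that $fh$ is as close to $g$ as we wish. Sufficiently close maps into $B_{N_k}$ are homotopic relative to the set where they agree.
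\end{proof}

\section{Nets}\label{sec:nets}

Fix $0<\delta<\pi$ and $0<\eta\leq\min(\delta,\pi-\delta)$. Eventually $\delta$ will decrease to $\pi-r$ and $\eta$ to $0$. For distinct vertices $u,v$, put $\delta_{uv}:=\delta$ if they have opposite signs and $\delta_{uv}:=\eta$ otherwise. In a placement, the pair $u,v$ is \emph{short} if the angle between $x_u$ and $x_v$ is less than $\delta_{uv}$.

Let $H$ be a map with positive weights, and let $x$ be an optimal placement in $\Sp^2$. By \eqref{eq:ker}, $\sum_{v\sim u}\omega_{uv}\,x_u\times x_v=0$ for every $u$. So there are vectors $y_f\in\R^3$, indexed by the faces of $H$, such that
$$y_f-y_g=\omega_{uv}\,x_u\times x_v$$
whenever $f$ and $g$ lie to the left and right of the edge from $u$ to $v$. The sum $y_f+y_{\tau f}$ is constant, and we normalize it to be zero. The \emph{body} is the symmetric polytope $\Pi:=\operatorname{conv}\{y_f\}$. An edge $e$ with $0<\theta_e<\pi$ has a \emph{rectangle}
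$$R_e:=[y_f,y_g]\times(\text{the arc from $x_u$ to $x_v$}).$$

\begin{definition}[Nets]
A \emph{net} is a triple $(H,\omega,x)$ as above, with $\sum\omega_e=1$ and no short edge, such that the area measures of the rectangles $R_e$ add up to $\Theta(\Pi)$.
\end{definition}

The last condition says that the $R_e$ tile the rectangles of the ridges of $\Pi$. By Lemma \ref{lem:supp}, $\Pi$ is not a point. We call the net a \emph{solid}, a \emph{plate} or a \emph{needle} according as $\dim\Pi$ is $3$, $2$ or $1$. We rescale weights to have sum one without comment.

\begin{lemma}\label{lem:structure}
The following hold in every net.
\begin{enumerate}
\item Each facet normal of $\Pi$ is the position of exactly one vertex.
\item Every other vertex $v$ lies in the interior of the normal arc of a ridge. The points $y_f$ with $v\in f$ span a nondegenerate segment $I_v$ of that ridge. Distinct vertices at the same position have non-overlapping segments.
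\item Over all but finitely many points of a ridge, the edges whose rectangles lie over that point form a path running monotonically along the normal arc. We call it a \emph{layer}. It joins two facet vertices, except in a needle, where it is a cycle.
\item Edges of length $\pi$ occur only in needles.
\end{enumerate}
\end{lemma}
\begin{proof}
The points $y_f$ around a vertex $v$ trace a nonconstant closed path in the face of $\Pi$ with outer normal $x_v$. If this face is a facet, the path runs along its boundary in the positive direction. The paths of all vertices at this position together cover the boundary once, which gives (1).

If the face is a ridge, the edges leaving $x_v$ on one side move the path up the ridge, and the others move it down. No piece of the ridge is covered twice in the same direction. So the path runs once up and once down a segment, which gives (2) and (3).

Suppose $uv$ has length $\pi$. For an adjacent face $f$, the point $y_f$ both maximizes and minimizes $y\cdot x_u$ on $\Pi$. Hence $\Pi\perp x_u$. In a plate, (1) would then force $v=-u$, which is impossible in a map.
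\end{proof}

We call the vertices over a ridge, with their positions and segments, its \emph{stack}. Conversely, let a symmetric polytope with named facets and stacks be given, symmetric under $\tau$. Join two vertices whenever they are consecutive over a subsegment of a ridge. The resulting graph is drawn on the sphere $\partial(\Pi+\text{unit ball})$. If it is a map without short edges, we obtain a net as soon as the placement is optimal.

\begin{lemma}\label{lem:auto}
In this construction, optimality is automatic for solids and plates. It is also automatic for needles in which some vertex belongs to every layer.
\end{lemma}
\begin{proof}
The value $Q(\phi)$ is the integral over the ridges of the energies $E$ of the layers. In a solid, replacing each layer by a single edge does not increase this value, by (S1). Now use (L1). In the other cases the layers are made of half circles from a vertex $v$ to $-v$, and (S2) applies.
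\end{proof}

For a map $G$, let $Y(G)$ be the set of nets with $H\subseteq G$. We topologize it by the coordinates $\omega_e$ and $(\sum_{e\ni v}\omega_e)\,x_v$. It is semialgebraic. It is compact by Lemma \ref{lem:supp} and the continuity of $\Theta$. Let $Y_N=Y_N(\delta,\eta)$ be the union of the $Y(G)$ over the finitely many maps with vertices in $\{\pm1,\dots,\pm N\}$, glued along common submaps. The group $\SO$ acts on $Y_N$ by rotating $x$. The action is free, since some edge has length in $(0,\pi)$.

\section{From nets to maps}\label{sec:graphs}

We first show that weights and lengths determine a net up to rotation and a contractible choice. The existence statement is proved in Appendix \ref{app:exist}.

\begin{proposition}\label{prop:exist}
Let $H$ be a map with positive weights $\omega$ of sum one. Let $\theta$ be the edge lengths of an optimal placement without short edges. Then there is a net $(H,\omega,x)$ with edge lengths $\theta$.
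\end{proposition}

\begin{proposition}\label{prop:unique}
Modulo $\SO$, the set of nets in Proposition \ref{prop:exist} is a point or a simplex.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:supp} we may delete the edges of length $\pi$. Fix one such net $x$, with body $\Pi$, and let $x'$ be another.

\emph{Case 1: $x$ is a solid.} Adjacent facet vertices are joined by a layer, so they are no farther apart in $x'$ than in $x$. Apply \eqref{eq:Q} and (L1) to $\Pi$. We find that these distances are equal, and that $x'=Ax$ on the facet vertices for a linear map $A$. The form $A^{\mathsf T}A-I$ then vanishes on the plane of each normal arc. There are at least three such planes, so $A$ is orthogonal.

The layers of $x'$ are now shortest arcs, so $x'=Ax$ everywhere. If $\det A=-1$, then $y'_f=-Ay_f$, and the rectangles of $x'$ would pair ridges with inner normals. Hence $A\in\SO$.

\emph{Case 2: $x$ is a plate, or a needle with a vertex in every layer.} There is then a vertex $v$ such that every edge lies on a path of length $\pi$ from $v$ to $-v$. Rotate so that $x'_v=x_v$. In both placements each component of $H\setminus\{\pm v\}$ lies on one meridian, and the latitudes of its vertices are determined by $\theta$. So $x'$ is obtained from $x$ by rotating the components separately about the axis. This moves the rectangles of each component rigidly.

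Every component is attached to both $v$ and $-v$, so the components are cyclically ordered around $v$. There are $2k$ of them for some $k$, and $\tau$ shifts the order by $k$. The body is orthogonal to $x_v$, and each component contributes one segment, normal to its meridian, to the closed path around $v$. The tiling condition says that this path runs once around a convex polygon, possibly a segment. This means that the longitudes increase weakly in the cyclic order, by $2\pi$ in total. The nets are therefore parametrized by $k$ nonnegative gaps with sum $\pi$.

\emph{Case 3: $x$ is a needle with no vertex in every layer.} Identify $\Pi$ with $[-L,L]$. Say that a vertex \emph{passes} $z$ if $z$ is interior to its segment. We claim that for each $z\in[0,L)$, every open half circle $J$ contains a vertex passing $z$.

Suppose not. Let $\psi$ be the sine arch on $J$, extended by zero to the circle, so that $E(\psi)=0$. Define an odd function by $\phi_w=-\phi_{-w}=\psi(x_w)$ if $I_w\subseteq[z,L]$, and by zero on all other vertices. Then $\phi$ vanishes on the layers over $(-z,z)$. On the layers over $(z,L)$ it agrees with $\psi$ at the vertices. By (S1), $Q(\phi)\leq0$.

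By optimality, $Q(\phi)=0$. So \eqref{eq:ker} holds, and by the uniqueness in (S1) the top layer has vertices $w,w'$ at the two ends of $J$. Now $\phi_w=0$, and the neighbor of $w$ in the top layer inside $J$ has $\phi>0$. By \eqref{eq:ker}, $w$ also has a neighbor with $\phi<0$, whose segment lies in $[-L,-z]$. So $w$ passes $0$, and likewise $w'$ does. The vertices $w'$ and $-w$ have the same position and both pass $0$, so they are equal. Then $I_w$ contains $L$ and $-L$, contrary to our assumption. This proves the claim.

The vertices passing $0$ form a symmetric set, and consecutive ones are joined by paths along the circle. Going halfway around gives a path of length $\pi$ between antipodal vertices, which must be a half great circle in $x'$ too. So after a rotation $x'=x$ on these vertices.

Suppose that $x'=x$ on the vertices passing $z\geq0$. By the claim, the layer just above $z$ consists of shortest arcs between such vertices, of length less than $\pi$. So $x'=x$ on that layer. Induction over the finitely many layers, together with oddness, gives $x'=x$.
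\end{proof}

Let $\G(\delta,\eta)$ be the set of maps having no placement in which all edges are short. Let $\G_N(\delta,\eta)$ consist of those with vertices in $\{\pm1,\dots,\pm N\}$.

\begin{proposition}\label{prop:contr}
The space $Y(G)/\SO$ is contractible if $G\in\G(\delta,\eta)$, and empty otherwise.
\end{proposition}
\begin{proof}
The placement of a net in $Y(G)$ is optimal and has no short edge. So if a net exists, no placement of $G$ makes all edges short.

Now let $G\in\G(\delta,\eta)$. We work with $\tau$-invariant vectors indexed by the edges. Put
$$C:=\{c:\ c_e\leq\cos\theta_e(x)\text{ for all $e$, for some placement $x$}\}.$$
This set is closed and convex, since Gram matrices can be averaged. The vector $t:=(\cos\delta_e)_e$ is not interior to $C$, while $o:=(-2,\dots,-2)$ is. Let $B$ be the intersection of $\partial C$ with the box $o\leq c\leq t$.

The part of the box outside the interior of $C$ is star-shaped about $t$. It retracts onto $B$ along the segments towards $o$. So $B$ is contractible.

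Let $P$ be the set of pairs $(c,\omega)$ such that $c\in B$ maximizes $\omega\cdot c$ over $C$, where $\omega\geq0$ and $\sum\omega_e=1$. Every outer normal of $C$ is nonnegative, so the projection $P\to B$ has nonempty convex fibers. Let $\bar P$ be the image of $P$ under $(c,\omega)\mapsto(\omega_e,\omega_ec_e)_e$. This map also has convex fibers. By Smale's theorem, $\bar P$ is contractible.

A point of $\bar P$ records exactly the following data: a weight $\omega$, and the lengths on its support of an optimal placement with no short edge there. (Given such data, take $c_e=-2$ off the support.) By Lemma \ref{lem:supp} and Propositions \ref{prop:exist} and \ref{prop:unique}, the map $Y(G)/\SO\to\bar P$ is onto with contractible fibers. A last application of Smale's theorem concludes the proof.
\end{proof}

\begin{corollary}\label{cor:poset}
There are homotopy equivalences $Y_N/\SO\leftarrow Z_N\to|\G_N(\delta,\eta)|$, compatible with increasing $N$ and with decreasing $\delta$ and $\eta$.
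\end{corollary}
\begin{proof}
For a point $p$ of the order complex, let $G_p$ be the least element of the chain supporting $p$. Let $Z_N$ be the closed set of pairs $(y,p)$ with $y\in Y(G_p)/\SO$. The fiber over $p$ is contractible by Proposition \ref{prop:contr}. The fiber over a net with map $H$ is the order complex of the maps containing $H$, which is a cone.
\end{proof}

\section{From nets to Vietoris-Rips complexes}\label{sec:vr}

An \emph{admissible set} is a finite family of points $x_i\in\Sp^2$, named by distinct positive integers, whose pairwise angles lie in $[\eta,\pi-\delta]$. Equivalently, after adding $x_{-i}=-x_i$ there is no short pair. We identify a symmetric set of vertices with its positive half. Let $X_N=X_N(\delta,\eta)$ be the compact space of probability measures $\mu$ on admissible sets with names at most $N$, with coordinates $(\mu_ix_i)_i\in(\R^3)^N$.

We will relate $Y_N$ to $X_N$ by selecting the facets that touch the inscribed sphere. In a solid polytope with named facets, call a ridge \emph{short} if its two facets form a short pair. The body of a solid net has no short ridge, by Lemma \ref{lem:structure}(3).

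\begin{lemma}\label{lem:ball}
Suppose that a ball contained in $\Pi$ touches two facets $i,j$ that form a short pair. Then $\Pi$ has a short ridge.
\end{lemma}
\begin{proof}
Let the ball have center $y_0$ and radius $a$, and let $d$ denote spherical distance. For $u$ on the shortest arc from $x_i$ to $x_j$, let $p(u)=y_0+tu$ be the point where the ray in direction $u$ leaves $\Pi$. If $p(u)$ lies on the facet $k$, then
$$t\,u\cdot x_k\ \geq\ a\ \geq\ t\max(u\cdot x_i,u\cdot x_j).$$
Hence $d(u,x_k)\leq\min(d(u,x_i),d(u,x_j))$. So any two facets through $p(u)$ have normals at distance at most $d(x_i,x_j)$. Also, $p(x_i)$ lies only on the facet $i$, and $p(x_j)$ only on the facet $j$.

By connectedness some $p(u)$ lies on two facets, which can be taken of opposite signs if $i$ and $j$ are. Then $p(u)$ lies on a ridge between two such facets, and this ridge is short.
\end{proof}

\subsection{The correspondence}

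The \emph{top vertices} of a solid are its facet vertices whose planes are nearest to the origin. The top vertices of a plate are its two facet vertices. They form an admissible set by Lemma \ref{lem:ball}.

For a needle, the \emph{equator} is the normal circle of its body. A vertex is \emph{central} if $0$ is interior to its segment. Central vertices exist because $H$ is connected. They lie in a common layer, so they form an admissible set.

Let $V_N\subseteq Y_N\times X_N$ be the set of pairs of a net and a measure $\mu$ such that:
\begin{itemize}
\item if the net is a solid or a plate, then $\mu$ is supported on top vertices;
\item if the net is a needle, then $\mu$ is supported on the equator, and the union of $\supp\mu$ with the central vertices is admissible.
\end{itemize}

\begin{lemma}\label{lem:closed}
The set $V_N$ is closed, and $V_N\to Y_N$ is a homotopy equivalence.
\end{lemma}
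\begin{proof}
The fiber over a solid or a plate is a simplex. The fiber over a needle is a cone, with any central vertex as apex. So it suffices to prove closedness. Take a convergent sequence in $V_N$. We may assume that the map and the dimension of the body $\Pi_n$ are constant along it. Let $\Pi$ be the limit body.

Suppose $\Pi$ is solid. A top facet of $\Pi_n$ at distance $a_n$ from the origin contains the disk of radius $a_n\tan(\eta/2)$ about its point nearest the origin. This is because its neighbors are no nearer, and their normals differ from its own by at least $\eta$. So it persists as a top facet of $\Pi$.

Suppose $\Pi$ is a plate, with facet vertices $\pm v$. For large $n$, the facet $v$ of $\Pi_n$ contains a disk of fixed radius about the point of its plane nearest the origin. The distance of this plane tends to zero. So $\pm v$ are the only top vertices of $\Pi_n$.

Suppose $\Pi$ is a needle, with a central vertex $w$. If the $\Pi_n$ are needles, $w$ is central in them for large $n$, and we are done. If they are plates, their facet vertices belong to every layer of the limit, and we are done again.

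Finally, let the $\Pi_n$ be solids, with a top vertex $s$. Cut $\Pi_n$ by a generic plane orthogonal to the axis of $\Pi$ that meets the interior of the facet $s$, at a height tending to zero. Going around the section, we meet facets and one layer of each ridge that we cross. These form a cycle of the map, which contains $s$ and, for large $n$, also $\pm w$.

The outer normals of $\Pi_n$ along the section tend to the equator, and their projections turn monotonically once around it. In the limit we obtain a monotone cycle on the equator with no short edge. No two vertices of such a cycle form a short pair. This gives the condition required of the limit.
\end{proof}

\begin{proposition}\label{prop:VX}
The projection $V\to X$ is a uniform equivalence.
\end{proposition}

\subsection{The proof of Proposition \ref{prop:VX}}

Fix a measure with support $S$, and let $F_N\subseteq Y_N$ be the fiber over it. By Lemma \ref{lem:tower} we must show that the tower $F$ is uniformly contractible.

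Send a net to its body, scaled to have diameter one, and remember the names of the facets. This maps $F_N$ to the set $B_N$ of the following symmetric bodies:
\begin{itemize}
\item solids without short ridges, with facet names in $\{\pm1,\dots,\pm N\}$, having $S$ among their top facets;
\item if $S$ is a single point, polygons with at most $2N$ sides having $S$ as a facet;
\item segments orthogonal to all points of $S$.
\end{itemize}
The topology is given by the Hausdorff distance together with the vectors $(\text{area of facet }v)\,x_v$. The arguments of Lemma \ref{lem:closed} show that $B_N$ is compact. By Lemma \ref{lem:tower} once more, the next three lemmas complete the proof.

\begin{lemma}\label{lem:stack}
The fibers of $F\to B$ over solids and polygons are uniformly contractible.
\end{lemma}
\begin{proof}
By Lemmas \ref{lem:structure} and \ref{lem:auto}, the fiber consists of all choices of stacks that give a simple graph without short edges. Consider a ridge between facets $u,v$. If its normal arc is shorter than $\delta_{uv}+\eta$, there is no room for an intermediate vertex, and the stack is empty.

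Otherwise, compress the stack into the middle fraction $1-t$ of the ridge. Over each of the two remaining end segments put a layer with one new intermediate vertex, at distance $\eta$ from $x_u$ and with the sign of $u$. Do this symmetrically on all ridges, using fixed names greater than $N$ in absolute value. At most $6N$ new pairs of names are needed. As $t$ goes from $0$ to $1$, the fiber in $Y_N$ contracts to a single net in $Y_{7N}$. This net exists even if the fiber in $Y_N$ is empty.
\end{proof}

\begin{lemma}
The fibers of $F\to B$ over segments are uniformly contractible.
\end{lemma}
\begin{proof}
Let $A_N$ be the fiber over a segment. For a central vertex $v$ of a needle, let $m_v$ be the largest $m$ with $[-m,m]\subseteq I_v$. For all other $v$ put $m_v=0$. These functions are continuous.

Let $A'_N$ be the compact set of pairs consisting of a needle in $A_N$ and a measure $\nu\in X_N$ supported on vertices where $m_v$ is maximal. The fibers of $A'_N\to A_N$ are simplices, so this map is a homotopy equivalence. The other projection takes values in
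$$\{\nu\in X_N:\ \supp\nu\text{ lies on the equator and }S\cup\supp\nu\text{ is admissible}\}.$$
This set is a cone, with any point of $S$ as apex. By Lemma \ref{lem:tower}, it remains to contract the fiber over a measure $\nu$, with support $S'$.

Take a needle in this fiber, with weights $\omega$, and put $m=\max_v m_v$. Keeping only the layers over $[-m,m]$ gives weights $\omega'$ on a submap, in which $\pm S'$ belongs to every layer. The placement is optimal for $\omega'$ by Lemma \ref{lem:auto}, and hence for $(1-t)\omega+t\omega'$. These weights define nets, obtained by an odd monotone reparametrization of the axis. The central vertices do not change, and $m_v$ stays maximal on $S'$. The deformation is continuous, because an edge with $\omega'_e>0$ has length in $[\eta,\pi-\eta]$.

Now the needle is described by its stacks over the arcs between consecutive points of $\pm S'$. Contract these stacks as in Lemma \ref{lem:stack}. Optimality holds throughout by Lemma \ref{lem:auto}, and no new central vertex appears. So we stay in the fiber.
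\end{proof}

\begin{lemma}
For $N\geq2$, the space $B_N$ is $(2N-2)$-connected.
\end{lemma}
\begin{proof}
Let $B^0\subseteq B_N$ be the closed subset of bodies having no facets other than $\pm S$. If $S$ spans $\R^3$, then $B^0$ is one solid. If $S$ spans a plane, it is one segment. If $S$ is a point, it is the space of symmetric polygons with at most $2N$ sides, segments included, up to scale. This is the space of probability measures on a circle with at most $N$ atoms, which is $\Sp^{2N-1}$ (see \cite{KK}).

We claim that the compactly supported cohomology of $B_N\setminus B^0$ vanishes for every local system on $B_N$. Then $B^0\to B_N$ is an isomorphism on cohomology with all local coefficients. Since $B^0$ is simply connected, degree zero shows that $B_N$ is simply connected, and the lemma follows.

Stratify $B_N\setminus B^0$ by the set of facet names, and project each stratum to the facet normals $x$. By the long exact sequences and the Leray spectral sequence, it suffices to prove the claim for each fiber. For fixed $x$, rescale the bodies and write them as
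$$\Pi(h)=\{y:\ |y\cdot x_k|\leq h_k\text{ for all }k\},\qquad h_k\geq1,\quad h_k=1\text{ for }k\in S.$$
The vector $h$ lies in an orthant of positive dimension with apex $\mathbf 1$. Let $D$ be the set of $h$ for which every inequality defines a facet. It is convex, open in the orthant, and contains $\mathbf 1$. Let $W\subseteq D$ be the open subset where $\Pi(h)$ has a short ridge. Our fiber is $D\setminus W$. If $W$ is empty, the fiber is homeomorphic to a closed half-space, and the claim holds.

Otherwise, $W$ is star-shaped about $\mathbf 1$. Indeed, let $y$ lie on a short ridge of $\Pi(h)$, between facets $i$ and $j$, and let $0\leq\lambda<1$. The ball with center $\lambda y$ and radius $1-\lambda$ lies in $\Pi(\lambda h+(1-\lambda)\mathbf 1)$ and touches its facets $i$ and $j$. So this polytope has a short ridge by Lemma \ref{lem:ball}.

Consequently $\mathbf 1\in W$, and each ray from $\mathbf 1$ meets $D\setminus W$ in a half-open interval or not at all. A half-open interval has no compactly supported cohomology. Projecting to the space of rays proves the claim.
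\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

All our spaces increase when $\delta$ and $\eta$ decrease. For $0<r\leq\pi$, let $X_N(r)$ be the direct limit of the $X_N(\delta,\eta)$ over $\delta>\pi-r$ and small $\eta>0$. Define $V_N(r)$, $Y_N(r)$, $Z_N(r)$ and $\G_N(r)$ in the same way. We omit the subscript for the direct limit over $N$. Every compact subset of these limits lies in a single stage.

The following routine comparison is proved in Appendix \ref{app:vr}.

\begin{lemma}\label{lem:vr}
There is a tower $D_N(r)$ with maps $\vr_r(\Sp^2)\leftarrow D_N(r)\to X_N(r)$, compatible with increasing $r$. Both are uniform equivalences, where $\vr_r(\Sp^2)$ is regarded as a constant tower.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
First we check that $\G(r)=\G_r$. By compactness, a map $G$ lies outside $\G(\delta,\eta)$ for all $\delta>\pi-r$ and all $\eta$ exactly when it has a placement of the following kind: edges between equal signs have length $0$, and the other edges have length at most $\pi-r$. Such a placement is an assignment of unit vectors to the vertices of $\Gamma(G)$ with angle at least $r$ along every edge. It exists exactly when $\rho(\Gamma(G))\geq r$.

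Since $\Gamma(G)$ is not bipartite, we always have $\rho(\Gamma(G))<\pi$. So $\G_\pi=\G$.

By Lemma \ref{lem:vr}, Proposition \ref{prop:VX} and Lemma \ref{lem:closed}, we have weak equivalences
\begin{equation}\label{eq:zig}
\vr_r(\Sp^2)\longleftarrow D(r)\longrightarrow X(r)\longleftarrow V(r)\longrightarrow Y(r).
\end{equation}
By Corollary \ref{cor:poset}, we also have weak equivalences
$$Y(r)/\SO\longleftarrow Z(r)\longrightarrow|\G_r|.$$
All of them commute with the inclusions as $r$ increases.

The complex $\vr_\pi(\Sp^2)$ is contractible, because every finite subcomplex lies in the star of a generic point. So $Y(\pi)\to Y(\pi)/\SO$ is a principal $\SO$-fibration with weakly contractible total space. Hence $|\G|\simeq B\SO$. The space $Y(r)$ is the restriction of this fibration to $Y(r)/\SO$. It is therefore weakly equivalent to the homotopy fiber of $Y(r)/\SO\to Y(\pi)/\SO$, and thus to that of $|\G_r|\to|\G|$. The latter has the homotopy type of a CW complex, so Whitehead's theorem concludes the proof.
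\end{proof}

\section{Application: endpoints of intervals and Borsuk-Ulam thresholds}\label{sec:app}

\begin{proof}[Proof of Theorem \ref{thm:ends}]
Consider the following property of a tower $A$ with limit $A_\infty$. Some $\Hom_k(A_N)$ surjects onto $\Hom_k(A_\infty)$, and for each $N$ there is $M$ such that every class in $\Hom_k(A_N)$ that vanishes in $A_\infty$ already vanishes in $A_M$.

Under a uniform equivalence $A\to B$, every class in $B_N$ comes from some $A_M$ after passing to $B_M$. Also, every class in $A_N$ that vanishes in $B_N$ vanishes in some $A_M$. In both cases $M$ depends only on $N$ and $k$. So the property passes across uniform equivalences in both directions.

The constant tower $\vr_r(\Sp^2)$ has the property. By \eqref{eq:zig} there are therefore $N\leq M$, depending only on $k$, such that
$$\Hom_k(\vr_r(\Sp^2))\ \cong\ \operatorname{Im}\big(\Hom_k(Y_N(r))\to\Hom_k(Y_M(r))\big)$$
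naturally in $r$.

By Corollary \ref{cor:poset}, $Y_M(r)$ is weakly equivalent to an $\SO$-bundle over the finite complex $|\G_M(r)|$, and likewise for $N$. Under our hypothesis $\G_M(s)=\G_M(t)$ and $\G_N(s)=\G_N(t)$, which gives the isomorphism. Over a field the persistence module is thus finite-dimensional at every scale, and it changes only at finitely many values $\rho(\Gamma)$.
\end{proof}

Following \cite{Poly}, let $c_{2,n}$ be the infimum of the scales $r$ for which there is a continuous odd map $\Sp^n\to\vr_r(\Sp^2)$. This number is a lower bound for twice the Gromov-Hausdorff distance between $\Sp^2$ and $\Sp^n$. Lim, M\'emoli and Wang \cite{LMW} showed that it equals $\arccos(-1/3)=\rho(K_4)$ exactly when $3\leq n\leq6$.

\begin{corollary}
For every $n\geq3$ there is an odd projective graph $\Gamma$ with $c_{2,n}=\rho(\Gamma)$.
\end{corollary}
\begin{proof}
We have $0<c_{2,n}<\pi$ by \cite{Poly,ABF}. Suppose that the claim fails. Then Theorem \ref{thm:ends} gives $s<c_{2,n}<t$ such that $\vr_s(\Sp^2)\to\vr_t(\Sp^2)$ is an isomorphism on integral homology in degrees at most $n+1$. Both complexes are simply connected \cite{LMO}, so the inclusion is $(n+1)$-connected. An odd map $\Sp^n\to\vr_t(\Sp^2)$ can then be deformed equivariantly into $\vr_s(\Sp^2)$, one pair of hemispherical cells at a time. This contradicts $s<c_{2,n}$.
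\end{proof}

\appendix
\section{Appendix}

\subsection{Proof of Proposition \ref{prop:exist}}\label{app:exist}

We obtain the net as a limit of nondegenerate polytopes.

\emph{A triangulation.} In each face of $H$, insert a ring of new vertices, one for each corner and one for each side, together with a central vertex. Join each ring vertex to its corner, or to the two ends of its side, and also to the center. Done symmetrically, this gives a map $T$ that is a simplicial triangulation and contains $H$ as an induced subgraph. Every triangle has a new vertex.

Extend the given optimal placement to a placement $x^1$ of $T$ by giving the new antipodal pairs new orthogonal directions. By Mani's equivariant Steinitz theorem \cite{Mani}, $T$ is also the graph of normal arcs of a symmetric polytope. This gives a placement $x^0$, which is optimal for some $\omega^0>0$ by (L1).

Put $x^s=\sqrt{1-s}\,x^0\oplus\sqrt s\,x^1$. For no $s\in[0,1]$ does a triangle of $x^s$ contain the origin in its convex hull. So all lengths are less than $\pi$, and all triangles have perimeter less than $2\pi$. For small $\gamma>0$, both statements remain true after adding $\gamma$ to all lengths.

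\emph{A barrier problem.} Put $b_e=\cos(\theta_e(x^s)+\gamma)$. For $\tau$-invariant parameters $a_e\geq0$ and $\varepsilon_e>0$, minimize
$$F(c)=-\sum_e\big(a_ec_e+\varepsilon_e\log(c_e-b_e)\big)$$
over the vectors $c=(\cos\theta_e(x))_e$ of placements with $c>b$. By strict convexity, the minimizer $c$ is unique and depends continuously on $(s,a,\varepsilon)$. A placement with $c>b$ is a minimizer exactly when it is optimal for the positive weights $a_e+\lambda_e$, where $\lambda_e=\varepsilon_e/(c_e-b_e)$.

Call $(s,a,\varepsilon)$ \emph{good} if the minimum is attained by a positively oriented geodesic triangulation of $\Sp^2$. We use the classical Maxwell correspondence. If such a triangulation is in equilibrium for positive weights, then the function equal to $y_f\cdot q$ on the cone over each triangle $f$ is continuous and strictly convex across every edge. So it is the support function of a polytope whose normal arcs are the edges of the triangulation. In particular the tiling condition holds, and the placement is optimal by (L1).

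We claim that all parameters are good. For $s=0$ and $a=0$, we can choose $\varepsilon$ so that $\lambda=\omega^0$ at $x^0$. So good parameters exist.

The good set is open. A triangulation is determined up to rotation by its lengths. So at a good parameter, $F$ has a strict local minimum modulo rotations among placements in $\Sp^2$. For nearby parameters there is a nearby local minimum, which is a triangulation in equilibrium for the weights $a+\lambda$. It is optimal for them, so it is a global minimizer.

The good set is closed. Along a convergent sequence of good parameters, the weights converge to positive weights. We may assume that the placements converge to a minimizer $x$. By (L1), the limit form $Q$ has at most one negative eigenvalue and corank at least $3$. Its least eigenvalue is simple by the Perron-Frobenius theorem, and hence negative. So (L2) applies.

The placement $x$ spans $\R^3$. Otherwise the areas of all triangles would tend to zero, since their perimeters are bounded away from $2\pi$, whereas the areas sum to $4\pi$. So the coordinates of $x$ are a basis of $\ker Q$, and $x$ is a triangulation by (L2). The parameter space is connected, so the claim follows.

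\emph{The limit.} Take $s=1$, $a=\omega$ on $H$, $a=0$ off $H$, and $\varepsilon_e=\varepsilon$. Let $c^1$ be the vector of $x^1$. It maximizes $a\cdot c$, while the minimizer $c$ maximizes $(a+\lambda)\cdot c$. Hence $\lambda\cdot c\geq\lambda\cdot c^1$, and
$$\sum_e\lambda_e(c^1_e-b_e)\leq\sum_e\lambda_e(c_e-b_e)=\varepsilon\,|E(T)|.$$
So $\lambda\to0$ as $\varepsilon\to0$ with $\gamma$ fixed.

Choose a sequence along which $\gamma\to0$, $\lambda\to0$, and the triangulations converge to a placement $x$ in $\Sp^2$. On $H$ we have $\theta_e(x)\leq\theta_e$, and equality holds by the optimality of $x^1$. The rectangles of the edges outside $H$ have area tending to zero. So the tiling condition for $(H,\omega,x)$ follows from the continuity of $\Theta$. \qed

\subsection{Proof of Lemma \ref{lem:vr}}\label{app:vr}

Let $D_N(r)$ be the simplicial complex with vertices $(i,x)$, where $1\leq i\leq N$ and $x\in\Sp^2$. Its simplices are the sets with distinct names, distinct points, and diameter less than $r$. It maps continuously to $X_N(r)$, and it maps to $\vr_r(\Sp^2)$ by forgetting names. Let $(K,L)$ have dimension at most $k$. By the homotopy extension property, it suffices to solve the lifting problems up to homotopy of pairs. We use $k+1$ new names.

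First let $g:K\to\vr_r(\Sp^2)$ be lifted to $D_N(r)$ on $L$. We may assume that both maps are simplicial. Subdivide $K$ at the barycenters of the simplices outside $L$. To the barycenter of a $j$-simplex, assign the name $N+1+j$ and a new point very close to the image of one of its vertices. This extends the lift, and its projection is homotopic to $g$ by a straight-line homotopy.

Next let $g:K\to X_N(\delta,\eta)$, with $\delta>\pi-r$, be lifted to $D_N(r)$ on $L$. Choose $\gamma>0$ with $10\gamma<\min(\eta,\delta-\pi+r)$. Take an iterated barycentric subdivision of $K$, so that its vertices are properly colored by the new names. Make it so fine that, on the closed star of each vertex $w$, some name keeps positive mass and its point stays within $\gamma$ of a fixed point $p_w$.

Choose distinct points $q_w$ with $2\gamma<d(q_w,p_w)<3\gamma$. Over the star of $w$, the point $q_w$ is at distance between $\gamma$ and $\pi-\delta+4\gamma$ from every point in the support of $g$. If $w$ and $w'$ are adjacent, then $d(q_w,q_{w'})\leq\pi-\delta+8\gamma<r$.

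So $w\mapsto q_w$, with its color as name, defines a simplicial map $K\to D_{N+k+1}(r)$. The straight-line homotopy from $g$ to this map stays in $X_{N+k+1}(r)$, and on $L$ it lifts to $D_{N+k+1}(r)$. \qed

\begin{thebibliography}{99}
\small
\bibitem{AA} M. Adamaszek and H. Adams, The Vietoris-Rips complexes of a circle, \emph{Pacific J. Math.} 290 (2017).
\bibitem{AAF} M. Adamaszek, H. Adams and F. Frick, Metric reconstruction via optimal transport, \emph{SIAM J. Appl. Algebra Geom.} 2 (2018).
\bibitem{Poly} H. Adams et al., Gromov-Hausdorff distances, Borsuk-Ulam theorems, and Vietoris-Rips complexes, arXiv:2301.00246.
\bibitem{ABF} H. Adams, J. Bush and F. Frick, The topology of projective codes and the distribution of zeros of odd maps, arXiv:2106.14677.
\bibitem{ABV} H. Adams, J. Bush and \v Z. Virk, The connectivity of Vietoris-Rips complexes of spheres, arXiv:2407.15818.
\bibitem{BSST} R. L. Brooks, C. A. B. Smith, A. H. Stone and W. T. Tutte, The dissection of rectangles into squares, \emph{Duke Math. J.} 7 (1940).
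\bibitem{Bru} G. W. Brumfiel, Quotient spaces for semialgebraic equivalence relations, \emph{Math. Z.} 195 (1987).
\bibitem{Con} R. Connelly, Rigidity and energy, \emph{Invent. Math.} 66 (1982).
\bibitem{Har} J. L. Harer, The virtual cohomological dimension of the mapping class group of an orientable surface, \emph{Invent. Math.} 84 (1986).
\bibitem{Hau} J.-C. Hausmann, On the Vietoris-Rips complexes and a cohomology theory for metric spaces, \emph{Ann. of Math. Stud.} 138 (1995).
\bibitem{vdH} H. van der Holst, A short proof of the planarity characterization of Colin de Verdi\`ere, \emph{J. Combin. Theory Ser. B} 65 (1995).
\bibitem{KK} S. Kallel and R. Karoui, Symmetric joins and weighted barycenters, \emph{Adv. Nonlinear Stud.} 11 (2011).
\bibitem{KMS} D. Karger, R. Motwani and M. Sudan, Approximate graph coloring by semidefinite programming, \emph{J. ACM} 45 (1998).
\bibitem{K89} M. Katz, Diameter-extremal subsets of spheres, \emph{Discrete Comput. Geom.} 4 (1989).
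\bibitem{K91} M. Katz, On neighborhoods of the Kuratowski imbedding beyond the first extremum of the diameter functional, \emph{Fund. Math.} 137 (1991).
\bibitem{KMW} M. Katz, F. M\'emoli and Q. Wang, Extremal spherical polytopes and Borsuk's conjecture, arXiv:2301.13076.
\bibitem{LMO} S. Lim, F. M\'emoli and O. B. Okutan, Vietoris-Rips persistent homology, injective metric spaces, and the filling radius, \emph{Algebr. Geom. Topol.} 24 (2024); arXiv:2001.07588.
\bibitem{LMW} S. Lim, F. M\'emoli and Q. Wang, The first plateau for the Vietoris-Rips coindex of spheres, arXiv:2612.10355.
\bibitem{L83} L. Lov\'asz, Self-dual polytopes and the chromatic number of distance graphs on the sphere, \emph{Acta Sci. Math. (Szeged)} 45 (1983).
\bibitem{L01} L. Lov\'asz, Steinitz representations of polyhedra and the Colin de Verdi\`ere number, \emph{J. Combin. Theory Ser. B} 82 (2001).
\bibitem{LS} L. Lov\'asz and A. Schrijver, On the null space of a Colin de Verdi\`ere matrix, \emph{Ann. Inst. Fourier} 49 (1999).
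\bibitem{Mani} P. Mani, Automorphismen von polyedrischen Graphen, \emph{Math. Ann.} 192 (1971).
\bibitem{MW} F. M\'emoli and Q. Wang, Critical diameters and Vietoris-Rips filtrations, arXiv:2609.33009.
\bibitem{Sch} R. Schneider, \emph{Convex Bodies: The Brunn-Minkowski Theory}, 2nd ed., Cambridge University Press, 2014.
\bibitem{Sm} S. Smale, A Vietoris mapping theorem for homotopy, \emph{Proc. Amer. Math. Soc.} 8 (1957).
\end{thebibliography}

\end{document}
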